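\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\let\pa\partial
\let\na\nabla
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
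\numberwithin{equation}{section}

\title{Global solutions and segregation for cross-diffusion models\\ of rival gangs in a disordered city}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cross-diffusion models for rival gangs have a nonconvex energy and are backward parabolic at high densities. We show that a generic environmental potential, however small, removes this obstruction. For any number of gangs, any repulsive interaction and any dimension, there is a global weak solution for every initial datum of finite energy. The solutions are functions and solve the original, unrelaxed equations. As $t\to\infty$ they converge to the unique minimizer of the energy. For two gangs in a weak potential, the limit is segregated exactly when the logarithmic mean of the two average densities exceeds one. We also derive these solutions from a stochastic lattice model, in a hydrodynamic limit that holds through the phase transitions.
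\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the following model for $n$ competing populations:
\begin{equation}\label{E:gangs}
\pa_t\rho_i=\dv\Big(\na\rho_i+\rho_i\na\sum_{j=1}^n a_{ij}\rho_j+\rho_i\na V_i\Big),\qquad x\in\Omega,\ t>0,
\end{equation}
with initial datum $\rho^{in}$ and no-flux boundary conditions. Here $\Omega\subset\R^d$ is a bounded connected Lipschitz domain, or the torus $\T^d$. The coefficients satisfy $a_{ij}=a_{ji}\ge0$, and $V_i(x)$ measures how much gang $i$ dislikes the location $x$. With two gangs $A,B$, $a_{AB}=1$, $a_{AA}=a_{BB}=0$ and $V=0$, this is the system of Barbaro, Rodr\'iguez, Yolda\c{s} and Zamponi \cite{BRYZ}. It comes from the graffiti model of Alsenafi and Barbaro \cite{AB18} when the marks adjust instantly to the densities. The graffiti model with more gangs was introduced in \cite{AB21}, and environmental potentials appear in the model of Galiano and Selgas \cite{GS14}.

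We treat \eqref{E:gangs} as a special case of
\begin{equation}\label{E:system}
\pa_t\rho_i=\dv\Big(\sum_{j=1}^n\sqrt{\rho_i\rho_j}\,B_{ij}(\rho)\na w_j\Big),\qquad
w_j=\log\rho_j+\pa_jQ(\rho)+V_j(x).
\end{equation}
We write $\R_+=[0,\infty)$ and assume throughout that $V\in C(\overline\Omega;\R^n)$ and that
\begin{enumerate}[label=(A\arabic*)]
\item $Q\in C^2(\R^n_+)$, $Q(0)=0$ and $\pa_iQ\ge0$ for all $i$;
\item $B:\R^n_+\to\R^{n\times n}$ is bounded and continuous, and $\xi\cdot B(\rho)\xi\ge b|\xi|^2$ for some $b>0$.
\end{enumerate}
No convexity and no growth condition is imposed on $Q$, and $B$ need not be symmetric. System \eqref{E:gangs} corresponds to $B=I$ and $Q=\frac12\sum a_{ij}\rho_i\rho_j$.

The existence theory for cross-diffusion systems rests on the entropy method \cite{BFPS10,J15}, which requires a convex entropy. For two gangs, convexity and parabolicity both fail when $\rho_A\rho_B>1$. The authors of \cite{BRYZ} obtained local solutions for data with $\rho_A\rho_B<1$ and proved a weak stability result. They also showed that their class of weak solutions contains no segregated steady state. They left two questions open: whether global solutions exist, and whether the model can describe segregation at all.

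Ducasse, Santambrogio and Yolda\c{s} \cite{DSY} replaced the two-gang energy by its convex envelope. They solved the resulting, different, system in the sense of an energy dissipation inequality, and recovered its weak formulation for $d=1$. Fuest and Heydari \cite{FH} proved global existence for the graffiti model with bounded spray rates. For scalar forward--backward equations one has measure-valued solutions \cite{Pl}, and weak solutions built from regular data by H\"ollig's construction or by convex integration \cite{Ho,KY}. For systems, even a convex energy with flat directions is difficult, because the densities can oscillate along these directions and the limit of $\rho_i\na w_i$ is lost. See \cite{HJ} for measure-valued solutions and \cite{El,Sk} for recent one-dimensional results with two species. We know of no earlier result covering \eqref{E:gangs} for large data, arbitrary $(a_{ij})$ and arbitrary $n$.

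We show that these difficulties disappear in a generic environment. We single out a class of \emph{rough} potentials. It contains a residual subset of $C(\overline\Omega;\R^n)$, potentials of arbitrarily small $C^\alpha$ norm for each $\alpha<1$, and almost every fractional Brownian field. For every rough $V$ we prove the following.
\begin{enumerate}[label=(\alph*)]
\item System \eqref{E:system} has a global weak solution for every datum of finite energy (Theorem \ref{T:exist}). The solution obeys Maxwell's rule: it takes values in the set where the energy density equals its convex envelope. For two gangs this implies $\rho_A\rho_B\le1$ almost everywhere, however large the datum.
\item Every such solution converges to the unique minimizer of the energy with the given masses (Theorem \ref{T:long}). For two gangs we identify the territories and the sharp threshold for segregation in a weak potential (Theorem \ref{T:seg}). This threshold differs from that of linear stability.
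\item Such solutions arise as the hydrodynamic limits of a stochastic model of agents on a lattice (Theorem \ref{T:hydro}). Maxwell's rule is therefore a consequence of the microscopic dynamics.
\end{enumerate}

The mechanism is as follows. Under Maxwell's rule, $\rho$ is a function of $w-V$, except on a union of hypersurfaces where several phases coexist. Oscillations are possible only where $w-V$ lies on these hypersurfaces. The dissipation gives $w$ one derivative, whereas $V$ has none, so this happens only on a null set. Compactness of $w$ then gives strong compactness of $\rho$. That quenched disorder can round a first-order transition is an idea of Imry and Ma \cite{IM}, proved for lattice systems by Aizenman and Wehr \cite{AW}; see \cite{DO} for a continuum version. Those results concern large scales and low dimensions, while our argument acts at small scales and in every dimension. It is also close in spirit to the regularization of ordinary differential equations by irregular paths \cite{CG}.

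Our theorems do not cover smooth potentials. In particular they do not cover $V=0$, which is the problem as literally posed in \cite{BRYZ}, and Remark \ref{R:zero} shows that Theorem \ref{T:exist} is false there. We also do not prove uniqueness for the evolution problem.

Section \ref{S:energy} describes the energy and the rough potentials, and contains the key Lemma \ref{L:notie}. Weak stability and existence are proved in Section \ref{S:exist}. Steady states and segregation are treated in Section \ref{S:ss}, the limit $t\to\infty$ in Section \ref{S:long}, and the lattice model in Section \ref{S:lattice}.

\section{Energy functional and rough environments}\label{S:energy}

\subsection{The energy and its Maxwell states}

System \eqref{E:system} formally dissipates the energy
\[
\en[\rho]=\int_\Omega\big(h(\rho)+V\cdot\rho\big)\dx,\qquad h(\rho)=\sum_i(\rho_i\log\rho_i-\rho_i)+Q(\rho).
\]
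Let $h^{**}$ be the convex envelope of $h$ on $\R^n_+$, and let $\en^{**}\le\en$ be the corresponding functional. The function $h^{**}$ is continuous on $\R^n_+$ \cite[Thm.~10.2]{Ro}, so the set of \emph{Maxwell states}
\[
\cC=\{\rho\in\R^n_+ \mid h(\rho)=h^{**}(\rho)\}
\]
is closed. Since $Q\ge0$, we have
\begin{equation}\label{E:S}
S[\rho]:=\int_\Omega\sum_i\rho_i\log(1+\rho_i)\dx\le2\en^{**}[\rho]+C.
\end{equation}
Put $Z_i(\rho)=\rho_i\exp(\pa_iQ(\rho))$. For $q\in\R^n_+$ let $\cM(q)$ be the set of minimizers of
\[
h(\rho)-\sum_{i:\,q_i>0}\rho_i\log q_i\qquad\text{on the face}\quad F_q=\{\rho\in\R^n_+\mid\rho_i=0\text{ whenever }q_i=0\}.
\]
Products and exponentials of vectors are taken componentwise, and $|\cdot|_1$ is the $\ell^1$ norm.

\begin{lem}[Maxwell states]\label{L:max}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The set $\cM(q)$ is nonempty and equals $\{\rho\in\cC\mid Z(\rho)=q\}$. In particular, $\rho_i\le q_i$ on $\cM(q)$, and the graph of $\cM$ is closed.
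\item Every $\rho\in\R^n_+$ is a convex combination $\sum_j\theta_j\rho^j$ of at most $n+1$ points, bounded in terms of $|\rho|$, such that $h^{**}(\rho)=\sum_j\theta_jh(\rho^j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Minimizers exist because $h$ is superlinear. The slope of $s\log s$ at $0$ is $-\infty$, so they lie in the relative interior of $F_q$, and the Euler--Lagrange equation reads $Z(\rho)=q$.

By superlinearity and Carath\'eodory's theorem, a representation as in (ii) exists with all $\theta_j>0$. The points $\rho^j$ lie in every face that contains $\rho$. If $\rho\in\cM(q)$, some affine function lies below $h$ on $F_q$ and touches it at $\rho$. Hence $h^{**}(\rho)\ge h(\rho)$, that is, $\rho\in\cC$.

Now let $\rho$ be arbitrary. On the face that has $\rho$ in its relative interior, $h^{**}$ has a supporting affine function at $\rho$. Write its slope as $(\log q_i)$, with $F_q$ equal to this face. This affine function lies below $h$ and must touch it at each $\rho^j$, so $\rho^j\in\cM(q)$. If $\rho\in\cC$, then also $\rho\in\cM(q)$ and $q=Z(\rho)$, which completes (i). Finally, some $\rho^j$ satisfies $|\rho^j|_1\le|\rho|_1$. This bounds $q=Z(\rho^j)$, and $q$ bounds all the $\rho^j$.
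\end{proof}

\subsection{Rough environments}

\begin{dfn}[Rough potential]\label{D:rough}
The potential $V$ is \emph{rough} if the following holds for a.e.\ $x\in\Omega$ and every $i$. There are $r_k\to0$ and $a_k>0$ with $a_k/r_k\to\infty$, and a continuous scalar function $\varphi\not\equiv0$, such that
\[
\frac{V(x+r_k\eta)-V(x)}{a_k}\to\varphi(\eta)\,e_i\qquad\text{uniformly for }|\eta|\le1.
\]
\end{dfn}

Roughness is preserved under multiplication by $\delta\ne0$ and under addition of a Lipschitz function.

\begin{lem}[Rough potentials are generic]\label{L:generic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $0\le\alpha<1$. The rough potentials are residual in the closure of the smooth functions in $C^\alpha(\overline\Omega;\R^n)$.
\item If $\Omega\subset\R^d$ and $V_1,\dots,V_n$ are independent fractional Brownian fields of index $H\in(0,1)$, then $V$ is almost surely rough.
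\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $\beta\in(\alpha,1)$. Let $O_{k,i}$ be the set of $V$ for which there are an integer $\lambda\ge k$ and a smooth $W$ with
\[
\operatorname{Lip}W<\lambda^{1-\beta}/k,\qquad \|V-W-\lambda^{-\beta}\cos(2\pi\lambda x_1)e_i\|_{L^\infty}<\lambda^{-\beta}/k .
\]
This set is open. It is dense because $\lambda^{-\beta}\cos(2\pi\lambda x_1)\to0$ in $C^\alpha$. If $V$ belongs to all the $O_{k,i}$, take $r_k=1/\lambda$ and $a_k=\lambda^{-\beta}$. At every $x$, a subsequence of the quotients converges to $(\cos(\theta+2\pi\eta_1)-\cos\theta)e_i$ for some $\theta$.

(ii) For fixed $x$, the functions $X_k(\eta)=2^{kH}(V(x+2^{-k}\eta)-V(x))$ form a stationary Gaussian sequence. The covariances between $X_0$ and $X_k$ tend to zero, so the sequence is mixing. Almost surely, every point in the support of the law of $X_0$ is then a limit point. By independence of the components, this support contains a function $\varphi e_i$ with $\varphi\not\equiv0$. Fubini's theorem concludes the proof.
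\end{proof}

An explicit example, which lies in all the $O_{k,i}$, is $V=\sum_k\lambda_k^{-\beta}\cos(2\pi\lambda_kx_1)e_{i(k)}$ with $\lambda_k=2^{k^2}$ and $i(k)\equiv k \bmod n$. From now on, $V$ is rough unless stated otherwise.

We say that $z:\Omega\to\R^n_+$ has the \emph{Lusin property} if $\Omega$ is, up to a null set, a countable union of measurable sets on each of which $z$ is Lipschitz. Sobolev and $BV$ functions have this property \cite[Sec.~6.6]{EG}. The proof of the next lemma adapts the classical monotonicity argument for the singular set of a convex function \cite{Za}.

\begin{lem}[Absence of phase coexistence]\label{L:notie}
If $z:\Omega\to\R^n_+$ has the Lusin property, then $\cM(z(x)e^{-V(x)})$ is a single point for a.e.\ $x\in\Omega$.
\end{lem}

\begin{proof}
Let $\rho^+(x)$ and $\rho^-(x)$ be the lexicographically largest and smallest points of $\cM(z(x)e^{-V(x)})$. They are measurable, because $\cM$ is locally bounded and has closed graph. Suppose that they differ on a set of positive measure. By Lusin's theorem, this set has a compact subset $F$ of positive measure on which $\rho^\pm$ are continuous, $z$ is Lipschitz, and $I=\{i\mid z_i>0\}$ is constant. On $F$ put $\xi_i=\log z_i-V_i$ for $i\in I$. The functions $\log z_i$ are Lipschitz there. Adding the inequalities that express minimality at two points gives
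\begin{equation}\label{E:mono}
\sum_{j\in I}\big(\rho^\pm_j(x')-\rho^\mp_j(x)\big)\big(\xi_j(x')-\xi_j(x)\big)\ge0\qquad\text{for }x,x'\in F.
\end{equation}
Let $x$ be a density point of $F$ at which Definition \ref{D:rough} applies. Choose $i\in I$ with $\ell:=\rho_i^+(x)-\rho_i^-(x)\ne0$. Take the corresponding $r_k,a_k,\varphi$, and a point $|\eta|<1$ with $\varphi(\eta)\ne0$. By density there are $\eta_k\to\eta$ with $x_k=x+r_k\eta_k\in F$. Since $r_k/a_k\to0$,
\[
\frac{\xi(x_k)-\xi(x)}{a_k}\to-\varphi(\eta)e_i .
\]
Divide \eqref{E:mono} with $x'=x_k$ by $a_k$ and let $k\to\infty$. We obtain $\pm\ell\,\varphi(\eta)\le0$ for both signs, which is a contradiction.
\end{proof}

\section{Existence analysis}\label{S:exist}

\subsection{Weak solutions}

For a measurable $\rho:\Omega\to\R^n_+$ we set
\[
\Phi_i=\pa_iQ(\rho)+V_i,\qquad z_i=\rho_ie^{\Phi_i}=e^{w_i},\qquad y_i=\sqrt{z_i},
\]
and we call $z$ the \emph{fugacity}. By Lemma \ref{L:max}, $\rho(x)\in\cC$ if and only if $\rho(x)\in\cM(z(x)e^{-V(x)})$. For smooth positive functions, $\frac12\sqrt{\rho_i}\na w_i=e^{-\Phi_i/2}\na y_i$. Accordingly, we write $\zeta[\rho]=\zeta$ if $\zeta\in L^2(\Omega;\R^{n\times d})$ and
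\begin{equation}\label{E:zeta}
\Psi(y)\in H^1(\Omega),\qquad \na\Psi(y)=\sum_i\pa_i\Psi(y)\,e^{\Phi_i/2}\zeta_i\qquad\text{for all }\Psi\in C^1_c(\R^n).
\end{equation}
This determines $\zeta$ uniquely. The functions $\rho_i$ and $\Phi_i$ are bounded wherever $y$ is bounded. We write $\Omega_T=\Omega\times(0,T)$.

\begin{dfn}[Weak solution]\label{D:weak}
A weakly continuous map $\rho:[0,\infty)\to L^1(\Omega;\R^n_+)$ is a \emph{weak solution} of \eqref{E:system} with datum $\rho^{in}$ if the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\sup_tS[\rho(t)]<\infty$, the field $\zeta(t)=\zeta[\rho(t)]$ exists for a.e.\ $t$, and $\zeta\in L^2(\Omega_\infty)$.
\item For all $i$, all $t\ge0$ and all $\phi\in C^1(\overline\Omega)$,
\begin{equation}\label{E:weak}
\int_\Omega(\rho_i(t)-\rho_i^{in})\phi\dx+2\int_0^t\!\!\int_\Omega\sqrt{\rho_i}\,(B(\rho)\zeta)_i\cdot\na\phi\dx\ds=0 .
\end{equation}
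\end{enumerate}
It is a \emph{Maxwell solution} if, in addition, $\rho\in\cC$ a.e.\ in $\Omega_\infty$.
\end{dfn}

\begin{remark}
For two gangs, $V=0$ and smooth $\rho$, we have $\zeta_A=\na\sqrt{\rho_A}+\sqrt{\rho_A\rho_B}\,\na\sqrt{\rho_B}$. This is the quantity used in \cite{BRYZ}, where it is also identified in a renormalized sense. The difference is that \eqref{E:zeta} asks for regularity of the chemical potentials $w$ only. They cannot jump, but the densities may jump at the border of a territory.
\end{remark}

\subsection{Weak stability analysis}

In this subsection $Q^k$ satisfies (A1) and coincides with $Q$ on $[0,R_k]^n$, where $R_k\to\infty$. The main case is $Q^k=Q$. A superscript $k$ indicates that an object is built from $Q^k$. By Lemma \ref{L:max}, $\cM^k(q)=\cM(q)$ for $q\in[0,R_k]^n$.

\begin{lem}[Compactness in space]\label{L:space}
Let $\rho^k:\Omega\to\cC^k$ be such that $S[\rho^k]$ and $\|\zeta^k[\rho^k]\|_{L^2(\Omega)}$ are bounded. Then $(\rho^k)$ is relatively compact in $L^1(\Omega)$.
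\end{lem}

\begin{proof}
For $l\in\mathbb N$ take $\chi_l\in C^1_c(\R^n;[0,1])$ equal to $1$ on $\{|y|\le l\}$. By \eqref{E:zeta}, the functions $\chi_l(y^k)$ and $y^k\chi_l(y^k)$ are bounded in $H^1(\Omega)$ for each $l$. Along a subsequence they all converge a.e., with limits in $H^1(\Omega)$. Hence, at a.e.\ point, either $y^k$ converges or $|y^k|\to\infty$. The second alternative forces $|\rho^k|\to\infty$, so by Fatou's lemma it occurs only on a null set.

Thus $y^k\to y$ a.e., and $y\chi_l(y)\in H^1(\Omega)$ for all $l$. Therefore $z=y^2$ has the Lusin property. For a.e.\ $x$, the sequence $\rho^k(x)$ is bounded and its limit points lie in $\cM(z(x)e^{-V(x)})$. By Lemma \ref{L:notie} this set is a single point. So $\rho^k$ converges a.e., and the bound on $S$ gives convergence in $L^1(\Omega)$.
\end{proof}

Below, ``polynomial'' means trigonometric polynomial when $\Omega=\T^d$.

\begin{lem}[Weak stability]\label{L:stab}
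Let $\rho^k:\Omega\times[0,\infty)\to\R^n_+$ satisfy $\rho^k\in\cC^k$ a.e., and let $\zeta^k(t)=\zeta^k[\rho^k(t)]$ exist for a.e.\ $t$. Assume that $\sup_tS[\rho^k(t)]$ and $\|\zeta^k\|_{L^2(\Omega_\infty)}$ are bounded. Assume also that, for each polynomial $\phi$, the left-hand side of \eqref{E:weak} evaluated at $(\rho^k,\zeta^k)$ tends to zero locally uniformly in $t$. Then there is a Maxwell solution $\rho$ with datum $\rho^{in}$ such that, along a subsequence,
\[
\rho^k\to\rho\ \text{ in }L^1(\Omega_T)\text{ for all }T,\qquad\zeta^k\rightharpoonup\zeta\ \text{ in }L^2(\Omega_\infty).
\]
\end{lem}

\begin{proof}
{\bf Step 1: weak convergence at each time.} We may assume that $\zeta^k\rightharpoonup\zeta$. The fluxes $\sqrt{\rho^k_i}(B(\rho^k)\zeta^k)_i$ are bounded in $L^2(0,\infty;L^1(\Omega))$. So for each polynomial $\phi$, the functions $t\mapsto\int\rho^k(t)\phi\dx$ are uniformly $\frac12$-H\"older continuous, up to an error that tends to zero. The bound on $S$ gives uniform integrability. By a diagonal argument, $\rho^k(t)\rightharpoonup\rho(t)$ in $L^1(\Omega)$ for every $t$. The limit is weakly continuous, and $\sup_tS[\rho(t)]<\infty$.

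\step{Step 2: strong convergence.} We use a standard slicing argument, cf.\ \cite{RS}. For $\Lambda>0$ let $E_k=\{t\mid\|\zeta^k(t)\|_{L^2(\Omega)}\le\Lambda\}$. Lemma \ref{L:space} and Step 1 show that
\[
\mathbf 1_{E_k}(t)\,\|\rho^k(t)-\rho(t)\|_{L^1(\Omega)}\to0\qquad\text{for a.e.\ }t.
\]
These functions are uniformly bounded, and the complement of $E_k$ has measure at most $C/\Lambda^2$. Hence $\rho^k\to\rho$ in $L^1(\Omega_T)$, and a.e.\ along a subsequence.

\step{Step 3: identification of the limit.} Since $\cC$ is closed and $\cM^k=\cM$ on growing cubes, $\rho\in\cC$ a.e. The coefficients $\pa_i\Psi(y^k)e^{\Phi^k_i/2}$ are bounded and converge a.e. So \eqref{E:zeta} passes to the limit in space-time, and by separability it holds for a.e.\ $t$. Finally, $\sqrt{\rho^k_i}B(\rho^k)\to\sqrt{\rho_i}B(\rho)$ strongly in $L^2(\Omega_T)$. This gives \eqref{E:weak} for polynomials, and then for all $\phi$ by density.
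\end{proof}

\subsection{Global existence}

\begin{thm}[Global existence]\label{T:exist}
Assume (A1) and (A2), and let $V$ be rough. For every $\rho^{in}:\Omega\to\R^n_+$ with $\en^{**}[\rho^{in}]<\infty$, in particular for every datum of finite energy, system \eqref{E:system} has a Maxwell solution such that, for a.e.\ $t>0$,
\begin{equation}\label{E:ei}
\en[\rho(t)]+4\int_0^t\!\!\int_\Omega\zeta:B(\rho)\zeta\dx\ds\le\en^{**}[\rho^{in}]\le\en[\rho^{in}].
\end{equation}
\end{thm}

\begin{remark}\label{R:zero}
The statement is false for $V=0$. Take a constant datum $\bar\rho\notin\cC$. Mass conservation and Jensen's inequality give $\en[\rho(t)]\ge\en^{**}[\bar\rho]$. So \eqref{E:ei} forces $\zeta=0$, and then $\rho\equiv\bar\rho\notin\cC$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:exist}]
As in \cite{J15}, we discretize in time and take $w$ as the unknown. The map $Dh$ is not invertible, and Lemma \ref{L:notie} supplies a substitute for its inverse.

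\step{Step 1: the approximate problem.} Let $X_m$ be the space of $\R^n$-valued polynomials of degree at most $m$, and let $\tau=1/m$. For $w\in X_m$, let $U[w](x)$ be the a.e.\ unique point of $\cM(e^{w(x)-V(x)})$. If $w^l\to w$ in $X_m$, then $U[w^l]\to U[w]$ boundedly and a.e., because the graph of $\cM$ is closed. The fugacity of $U[w]$ is $e^w$, and $\zeta_i[U[w]]=\frac12\sqrt{U_i[w]}\,\na w_i$.

Put $\rho^0=\rho^{in}$. Given $\rho^{j-1}$, we look for $w\in X_m$ such that $U=U[w]$ and $\zeta=\zeta[U]$ satisfy, for all $\phi\in X_m$,
\begin{equation}\label{E:scheme}
\int_\Omega(U-\rho^{j-1})\cdot\phi\dx+2\tau\sum_i\int_\Omega\sqrt{U_i}\,(B(U)\zeta)_i\cdot\na\phi_i\dx+\tau^2\int_\Omega w\cdot\phi\dx=0 .
\end{equation}
The left-hand side is continuous in $w$. By the definition of $\cM$, the affine function $v\mapsto h(U)+(w-V)\cdot(v-U)$ lies below $h$, and hence below $h^{**}$. So for $\phi=w$ the left-hand side of \eqref{E:scheme} is at least
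\begin{equation}\label{E:lower}
\en[U]-\en^{**}[\rho^{j-1}]+4\tau\int_\Omega\zeta:B(U)\zeta\dx+\tau^2\|w\|_{L^2}^2 .
\end{equation}
Since $\en$ is bounded below, this is positive for large $\|w\|_{L^2}$. Brouwer's theorem gives a solution $w^j$ of \eqref{E:scheme}, and we put $\rho^j=U[w^j]$.

\step{Step 2: passage to the limit.} Expression \eqref{E:lower} is nonpositive at $w^j$. Summing over the steps gives
\[
\en[\rho^J]+4\tau\sum_{j\le J}\int_\Omega\zeta^j:B(\rho^j)\zeta^j\dx+\tau^2\sum_{j\le J}\|w^j\|^2_{L^2}\le\en^{**}[\rho^{in}].
\]
Consider the interpolant that equals $\rho^j$ on $((j-1)\tau,j\tau]$. By \eqref{E:S} and (A2), it satisfies the bounds of Lemma \ref{L:stab}. For a fixed polynomial $\phi$, it satisfies \eqref{E:weak} up to an error $O(\sqrt\tau)$, locally uniformly in $t$. As $m\to\infty$, Lemma \ref{L:stab} therefore yields a Maxwell solution. Inequality \eqref{E:ei} follows from Fatou's lemma and weak lower semicontinuity, since the coefficients $B$ converge boundedly and a.e.
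\end{proof}

\section{Stationary states}\label{S:ss}

A \emph{steady state} is a Maxwell solution that does not depend on time. Equivalently, it is a function $\rho:\Omega\to\cC$ with $S[\rho]<\infty$ and $\zeta[\rho]=0$.

\begin{prp}\label{P:ss}
For each $\bar\rho\in(0,\infty)^n$ there is exactly one steady state $\rho^\infty$ with mean $\bar\rho$. Its fugacity is constant, and it is the unique minimizer of $\en$ among functions with mean $\bar\rho$.
\end{prp}

\begin{proof}
For constant $w\in\R^n$ consider the convex function
\[
w\mapsto\fint_\Omega\max_{v\in\R^n_+}\big((w-V)\cdot v-h(v)\big)\dx-w\cdot\bar\rho .
\]
The choice $v=\bar\rho+\varepsilon w/|w|$, with $\varepsilon$ small, shows that it is coercive. By Lemma \ref{L:notie} it is differentiable, with gradient $\fint U[w]\dx-\bar\rho$. At a minimum point, $U[w]$ is a steady state with mean $\bar\rho$.

Now let $\rho^\infty$ be any steady state with this mean. By \eqref{E:zeta} and connectedness, its fugacity $z$ is constant. It is positive because the masses are positive. By Lemma \ref{L:notie}, $\rho^\infty(x)$ is the unique minimizer of $h(v)+(V(x)-\log z)\cdot v$ for a.e.\ $x$. Integrating over $\Omega$ shows that $\rho^\infty$ is the unique minimizer of $\en$ with mean $\bar\rho$.
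\end{proof}

We now turn to two gangs, $Q=\rho_A\rho_B$. Let
\[
L(a,b)=\frac{a-b}{\log a-\log b}\ge\sqrt{ab}
\]
be the logarithmic mean, extended by continuity. The convex envelope of $h$ was computed in \cite[Sec.~2]{DSY}, and the result reads as follows in our notation. For each $s>2$ there is a unique pair $\alpha(s)<\beta(s)$ with $\alpha+\beta=s$ and $L(\alpha,\beta)=1$. We have $\cC=\{L\le1\}$. Each set $\cM(q)$ is either a single point or a pair $\{(\alpha(s),\beta(s)),(\beta(s),\alpha(s))\}$, and the open segments joining these pairs fill the region $\{L>1\}$. In particular, every Maxwell solution satisfies $\rho_A\rho_B\le1$ a.e.

\begin{thm}[Segregation threshold]\label{T:seg}
Let $Q=\rho_A\rho_B$ and $V=\delta W$, with $W$ rough and $\delta>0$. Let $\rho^\delta$ be the steady state with mean $\bar\rho\in(0,\infty)^2$.
\begin{enumerate}[label=(\roman*)]
\item Up to a null set, the territory $\{\rho^\delta_A>\rho^\delta_B\}$ is a sublevel set of $W_A-W_B$.
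\item If $L(\bar\rho)\le1$, then $\rho^\delta\to\bar\rho$ in $L^1(\Omega)$ as $\delta\to0$.
\item If $L(\bar\rho)>1$, let $\alpha,\beta$ correspond to $s=\bar\rho_A+\bar\rho_B$. Then, as $\delta\to0$,
\[
\rho^\delta\to(\beta,\alpha)\mathbf 1_{D}+(\alpha,\beta)\mathbf 1_{\Omega\setminus D}\qquad\text{in }L^1(\Omega),
\]
where $D$ is the sublevel set of $W_A-W_B$ of measure $|\Omega|(\bar\rho_A-\alpha)/(\beta-\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
The level sets of $W_A-W_B$ are null. Indeed, at a density point of a level set, the function $\varphi$ of Definition \ref{D:rough} would vanish identically.

Let $\rho\in\cM(q)$ with $q_A,q_B>0$. Comparison with $(\rho_B,\rho_A)$ gives $(\rho_A-\rho_B)\log(q_A/q_B)\ge0$. Moreover, $\rho_A=\rho_B$ implies $q_A=q_B$, since $q=Z(\rho)$. Apply this with $q=z^\delta e^{-\delta W(x)}$, where $z^\delta$ is the constant fugacity of $\rho^\delta$. This proves (i).

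The inequality $\rho^\delta\le z^\delta e^{-\delta W}$ bounds each component of $z^\delta$ from below. The identity $z^\delta=Z(\rho^\delta)e^{\delta W}$, at a point where $|\rho^\delta|_1\le|\bar\rho|_1$, bounds it from above. Along a subsequence, $z^\delta\to q$. Since the graph of $\cM$ is closed, $\dist(\rho^\delta,\cM(q))\to0$ uniformly. Hence $\bar\rho$ lies in the convex hull of $\cM(q)$.

If $L(\bar\rho)\le1$, then $\bar\rho$ is an extreme point of this hull, and (ii) follows. Otherwise $\cM(q)=\{(\alpha,\beta),(\beta,\alpha)\}$. By (i), $\rho^\delta$ is then uniformly close to $(\beta,\alpha)$ on a sublevel set of $W_A-W_B$, and to $(\alpha,\beta)$ on its complement. The mass constraint determines the limiting measure of this set, and (iii) follows because sublevel sets are nested.
\end{proof}

\begin{remark}
The constant state of the homogeneous system is linearly stable when $\bar\rho_A\bar\rho_B<1$ \cite{BRYZ}. Hence there are linearly stable mean densities for which an arbitrarily weak disorder produces segregation of order one. The gap grows with the number of gangs. Take $Q=\sum_{i<j}\rho_i\rho_j$ and $\bar\rho=(r,\dots,r)$, which is linearly stable for $r<1$. Comparison with the mixture of the states $nr\,e_i$ shows that $\bar\rho\notin\cC$ as soon as $r>2\log n/(n-1)$. For such $r$, every Maxwell solution stays a.e.\ at a distance at least $\dist(\bar\rho,\cC)>0$ from $\bar\rho$, however small $V$ is.
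\end{remark}

\section{Long-time behavior}\label{S:long}

\begin{thm}[Convergence to the ground state]\label{T:long}
Let $\rho$ be any Maxwell solution whose datum has mean $\bar\rho\in(0,\infty)^n$, and let $\rho^\infty$ be given by Proposition \ref{P:ss}. Then, as $t\to\infty$,
\[
\rho(t)\rightharpoonup\rho^\infty\ \text{ in }L^1(\Omega),\qquad\int_t^{t+1}\|\rho(s)-\rho^\infty\|_{L^1(\Omega)}\ds\to0 .
\]
\end{thm}

\begin{proof}
Let $t_k\to\infty$. By the bound on $S$, a subsequence of $\rho(t_k)$ converges weakly in $L^1(\Omega)$ to some $\rho^*$ with mean $\bar\rho$. The translates $\rho^k=\rho(t_k+\cdot)$ satisfy the hypotheses of Lemma \ref{L:stab} with datum $\rho^*$, and $\|\zeta^k\|_{L^2(\Omega_\infty)}\to0$. So a further subsequence converges in $L^1(\Omega_1)$ to a Maxwell solution with $\zeta=0$. By \eqref{E:weak}, this solution equals $\rho^*$ at all times. Proposition \ref{P:ss} gives $\rho^*=\rho^\infty$. As the sequence $t_k$ was arbitrary, the theorem follows.
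\end{proof}

\section{Derivation from a lattice model}\label{S:lattice}

In this section $\Omega=\T^d$ and $B=I$. Agents live on the periodic lattice $\T_N$ of mesh $1/N$, and each carries the weight $1/K$. A configuration is a map $\rho:\T_N\to K^{-1}\mathbb N_0^n$, which we identify with a piecewise constant function on $\T^d$. The cost of the site $x$ for an agent of gang $i$ is
\[
\Phi_{i,x}(\rho)=K\big(Q(\rho(x)+e_i/K)-Q(\rho(x))\big)+V_i(x),
\]
where $\rho$ is the configuration of the other agents. For two gangs this is $\Phi_{A,x}=\rho_B(x)+V_A(x)$. The agent moves from $x$ to a neighboring site $x'$ at the rate
\[
2N^2\,\frac{e^{-\Phi_{i,x'}}}{e^{-\Phi_{i,x}}+e^{-\Phi_{i,x'}}}.
\]
This is a variant of the walk in \cite{AB18}: the marks are instantaneous, and the agent compares its own site with one neighbor at a time. We denote the process by $\rho^N$ and its generator by $\cL$.

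If the derivatives of $Q$ are unbounded, we let the interaction saturate at a high level $R$. Choose a nondecreasing $C^2$ function $\tau_R(s)\le s$ that equals $s$ on $[0,R]$ and is constant on $[2R,\infty)$. Then
\[
Q_R(\rho)=Q(\tau_R(\rho_1),\dots,\tau_R(\rho_n))
\]
satisfies (A1), has bounded first and second derivatives, and $Q_R\le Q$.

\begin{thm}[Hydrodynamic limit]\label{T:hydro}
Let $V$ be rough, and let $K=K_N\to\infty$ with $K_N/\log N\to0$. Let the initial configurations be deterministic, with $\rho^N(0)\rightharpoonup\rho^{in}$ in $L^1(\T^d)$ and $\sup_N\en[\rho^N(0)]<\infty$. Let $\mathcal S$ be the set of Maxwell solutions of \eqref{E:system} with datum $\rho^{in}$.
\begin{enumerate}[label=(\roman*)]
\item If $DQ$ and $D^2Q$ are bounded, the laws of $\rho^N$ are tight for the strong topology of $L^1_{loc}([0,\infty);L^1(\T^d))$, and every limit point is concentrated on $\mathcal S$.
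\item For general $Q$, let $\rho^{N,R}$ be the process with interaction $Q_R$. Then, for all $T,\varepsilon>0$,
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\mathbb P\big(\dist_{L^1(\Omega_T)}(\rho^{N,R},\mathcal S)\ge\varepsilon\big)=0 .
\]
\end{enumerate}
\end{thm}

\begin{remark}
The densities converge strongly, with no spatial averaging, although the initial data converge only weakly and may lie in the backward parabolic region. The condition $K=o(\log N)$ allows a site to cross energy barriers of height $O(K)$ in a negligible macroscopic time. This is what produces Maxwell's rule.
\end{remark}

We follow the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV,KL}, which Rezakhanlou \cite{Re} extended to a one-component gradient model with phase transitions. Our dynamics is not of gradient type. Lemma \ref{L:notie} will make the mobility converge strongly, so no homogenization is needed. Until the last step of the proof, $DQ$ and $D^2Q$ are bounded.

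\subsection{A-priori estimates}

Let $\epsilon_{i,x}$ be the configuration that consists of one agent of gang $i$ at $x$. For a bond $b=(x,x')$ with $x'=x+e_k/N$, put
\[
\sigma_{i,b}=\frac{2}{e^{\Phi_{i,x}}+e^{\Phi_{i,x'}}},\qquad \hat z_{i,x}(\rho)=\rho_i(x)\exp\Phi_{i,x}(\rho-\epsilon_{i,x}).
\]
The function $\sigma$ is bounded above and away from zero. For a function $c$ of the configuration, write $[c]_{i,x}(\rho)=\hat z_{i,x}(\rho)\,c(\rho-\epsilon_{i,x})$. Gang $i$ sends an agent from $x$ to $x'$ at the total rate $KN^2[\sigma_{i,b}]_{i,x}$.

Let $\pi$ be the product probability measure whose marginal at $x$ is proportional to
\[
e^{-K(Q(v)+V(x)\cdot v)}\prod_i\frac{K^{Kv_i}}{(Kv_i)!},\qquad v\in K^{-1}\mathbb N_0^n .
\]
Then $\hat z_{i,x}(\rho+\epsilon_{i,x})\,\pi(\rho+\epsilon_{i,x})=\pi(\rho)$, so $\pi$ is reversible. Let $f$ be a probability density with respect to $\pi$, write $E_f$ for the expectation under $f\pi$, and put $F_{i,x}(\rho)=\sqrt{f(\rho+\epsilon_{i,x})}$. The same identity gives
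\begin{gather}
E_f[c]_{i,x}=E_\pi\big(cF_{i,x}^2\big),\label{E:mecke}\\
\cI(f):=\frac{\langle-\cL\sqrt f,\sqrt f\rangle_\pi}{KN^d}=N^{2-d}\sum_{i,b}E_\pi\big(\sigma_{i,b}(F_{i,x}-F_{i,x'})^2\big).\notag
\end{gather}
For a family $c=(c_{i,b}(t,\rho))$ of bounded functions, piecewise continuous in $t$, define
\[
\cA[c]=N^{1-d}\sum_{i,b}\big([c_{i,b}]_{i,x}-[c_{i,b}]_{i,x'}\big),\qquad
\cR[c]=\frac{N^{-d}}2\sum_{i,b}\Big(\Big[\frac{c_{i,b}^2}{\sigma_{i,b}}\Big]_{i,x}+\Big[\frac{c_{i,b}^2}{\sigma_{i,b}}\Big]_{i,x'}\Big).
\]

\begin{lem}\label{L:apriori}
There is a constant $C_0$, depending only on $n$, $\|V\|_{L^\infty}$ and $\sup_N\en[\rho^N(0)]$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The average $\bar f$ over $t\in(0,T)$ of the densities of the laws of $\rho^N(t)$ satisfies $\cI(\bar f)\le C_0/T$.
\item For bounded time intervals $J_1,\dots,J_m$,
\[\E\max_l\fint_{J_l}S[\rho^N(t)]\dt\le C_0+\frac{2\log m}{KN^d}.\]
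\item For families $c^1,\dots,c^m$,
\[\E\max_l\int_0^T\big(\cA[c^l]-\cR[c^l]\big)(t,\rho^N(t))\dt\le C_0+\frac{\log m}{KN^d}.\]
\end{enumerate}
\end{lem}

\begin{proof}
The normalizing constant of each marginal of $\pi$ lies between $1$ and $e^{CK}$. Using $(j/e)^j\le j!\le j^j$, we get
\begin{equation}\label{E:init}
\pi(\rho^N(0))\ge e^{-CKN^d},\qquad E_\pi\exp\big(\tfrac12KN^dS\big)\le e^{CKN^d},
\end{equation}
where $C$ depends only on the stated quantities. The first bound controls the initial relative entropy. Entropy dissipation \cite[App.~1, Sec.~9]{KL} and the convexity of $\cI$ then give (i).

The law of the process is at most $e^{CKN^d}$ times the law of the stationary process. So if random variables $Y_l$ satisfy $\E\exp(KN^dY_l)\le e^{C'KN^d}$ for the stationary process, Jensen's inequality gives
\[
\E\max_lY_l\le C+C'+\frac{\log m}{KN^d}
\]
for our process. Claim (ii) now follows from the second bound in \eqref{E:init} and Jensen's inequality in time.

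For (iii), identity \eqref{E:mecke} and Young's inequality give, for every density $f$,
\[
E_f\cA[c]=N^{1-d}\sum_{i,b}E_\pi\big(c_{i,b}(F_{i,x}-F_{i,x'})(F_{i,x}+F_{i,x'})\big)\le\cI(f)+E_f\cR[c].
\]
Apply the Feynman--Kac bound \cite[App.~1, Lemma 7.2]{KL} to the stationary process with the given numbers of agents, whose state space is finite. It shows that $\exp(KN^d\int_0^T(\cA-\cR)\dt)$ has expectation at most $1$. We conclude as before.
\end{proof}

\subsection{Maxwell's rule and strong compactness}

Let $\varrho_r$ be a standard mollifier at scale $r$, and let $\omega=h-h^{**}\ge0$.

\begin{lem}\label{L:static}
Let $f_N$ be probability densities for which $\cI(f_N)+E_{f_N}S$ is bounded. Then
\[
\lim_{N\to\infty}E_{f_N}\int\min\{\omega(\rho),1\}\dx=0,\qquad
\lim_{r\to0}\limsup_{N\to\infty}E_{f_N}\|\rho-\varrho_r*\rho\|_{L^1}=0 .
\]
\end{lem}

\begin{proof}
{\bf Step 1: Maxwell's rule.} Fix $M,\delta>0$, and then a large integer $m$. In this step, constants may depend on $M,\delta,m$. Let $\Lambda_x$ be the block of $m$ consecutive sites that starts at $x$ in the direction $e_1$. Let $\bar v$ be the mean of $\rho$ over $\Lambda_x$, and consider the event
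\[
G_x=\Big\{|\bar v|_1\le M,\ \ \sum_{a\in\Lambda_x}\omega(\rho(a))\ge2m\delta\Big\}.
\]
On $G_x$, Jensen's inequality gives $\sum_{\Lambda_x}h(\rho(a))\ge m(h^{**}(\bar v)+2\delta)$.

Given $\rho\in G_x$, we rearrange the agents inside the block. Decompose $\bar v=\sum_j\theta_jv^j$ as in Lemma \ref{L:max}(ii), and place $v^j$ on $\lfloor m\theta_j\rfloor$ sites. Share the remaining mass equally among the remaining sites, of which there are at most $n$. Then round to multiples of $1/K$ without changing the totals. If $m$ is large in terms of $M$ and $\delta$, and $K$ is large, the new configuration $\rho^*$ satisfies $\sum_{\Lambda_x}h(\rho^*(a))\le m(h^{**}(\bar v)+\delta)$. The oscillation of $V$ on the block tends to zero, so Stirling's formula gives
\[
\pi(\rho)\le e^{-Km\delta+o(K)}\pi(\rho^*).
\]
We can pass from $\rho$ to $\rho^*$ by at most $CK$ jumps inside the block. Each jump has the form $u+\epsilon_{i,a}\to u+\epsilon_{i,a'}$, with $\pi(\rho)\le e^{CK}\pi(u)$. By the Cauchy--Schwarz inequality,
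\[
f_N(\rho)\le2f_N(\rho^*)+CK\sum_{\text{jumps}}\big(F_{i,a}(u)-F_{i,a'}(u)\big)^2 .
\]
Once the configuration outside the block is fixed, $G_x$ has at most $K^C$ elements. Multiply by $\pi(\rho)$, sum over $\rho\in G_x$ and average over $x$. This gives
\[
N^{-d}\sum_xE_{f_N}\mathbf 1_{G_x}\le K^Ce^{-Km\delta+o(K)}+e^{CK}N^{-2}\,\cI(f_N).
\]
The right-hand side tends to zero because $K\to\infty$ and $K=o(\log N)$. The expected fraction of blocks with $|\bar v|_1>M$ is at most $C'/M$, with $C'$ independent of $M,\delta,m$. So the upper limit of the first quantity in the lemma is at most $2\delta+C'/M$, which is arbitrarily small.

\step{Step 2: regularity of the fugacity.} Put $z(x)=Z(\rho(x))e^{V(x)}$ for $x\in\T_N$, so that $|\hat z_{i,x}-z_i(x)|\le C\rho_i(x)/K$. Fix $i$, a lattice vector $\xi$ and $\delta>0$. Write $x'=x+\xi$, and let $c_x$ be the function $(z_i(x)-z_i(x'))/\delta$ truncated to $[-1,1]$. By \eqref{E:mecke},
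\[
N^{-d}\sum_xE_{f_N}\big([c_x]_{i,x}-[c_x]_{i,x'}\big)\le N^{-d}\sum_xE_\pi\big|F_{i,x}^2-F_{i,x'}^2\big|\le C|\xi| .
\]
For the last inequality we used the Cauchy--Schwarz inequality and the two bounds
\[
N^{-d}\sum_xE_\pi F_{i,x}^2=N^{-d}\sum_xE_{f_N}\hat z_{i,x}\le C,\qquad
N^{-d}\sum_xE_\pi(F_{i,x}-F_{i,x'})^2\le C|\xi|^2\,\cI(f_N).
\]
The second one follows by telescoping along a lattice path.

Removing an agent at $a\in\{x,x'\}$ changes $c_x$ by at most $\min\{2,C(1+\rho_i(a))/(\delta K)\}$. The bound on $E_{f_N}S$ gives uniform integrability. So we may replace $[c_x]_{i,x}-[c_x]_{i,x'}$ by $c_x\,(z_i(x)-z_i(x'))$, with an error that is $o(1)$ uniformly in $\xi$. This product is at least $|z_i(x)-z_i(x')|-\delta$, and $\delta$ is arbitrary. Since $z$ is piecewise constant, we conclude that
\begin{equation}\label{E:BV}
E_{f_N}\|z(\cdot+\xi)-z\|_{L^1}\le C|\xi|+o(1)\qquad\text{uniformly in }\xi\in\R^d .
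\end{equation}

\step{Step 3: use of the roughness.} By \eqref{E:BV} and mollification, the laws of $z$ are tight in $L^1(\T^d)$. Take any subsequence. By Skorokhod's theorem, we can pass to a further subsequence and realize the configurations $\rho^N$ on one probability space so that their fugacities converge in $L^1$ almost surely. The limit $z$ satisfies $\E\|z(\cdot+\xi)-z\|_{L^1}\le C|\xi|$. By Fatou's lemma, $z\in BV(\T^d)$ almost surely.

By Step 1 we may also assume that, almost surely, $z^N\to z$ and $\omega(\rho^N)\to0$ a.e.\ in $\T^d$. Then $\rho^N(x)$ is bounded, and its limit points lie in $\cM(z(x)e^{-V(x)})$. By Lemma \ref{L:notie}, $\rho^N$ converges a.e. By uniform integrability, it converges in $L^1$ of the product of the probability space with $\T^d$. As the subsequence was arbitrary, the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:hydro}}

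{\bf Step 1: tightness.} For a smooth $\R^n$-valued function $\phi$ put $\langle\rho,\phi\rangle=N^{-d}\sum_x\rho(x)\cdot\phi(x)$ and $c^\phi_{i,b}=\sigma_{i,b}N(\phi_i(x')-\phi_i(x))$. Then $\cL\langle\rho,\phi\rangle=\cA[c^\phi]$. The martingale in Dynkin's formula has predictable quadratic variation at most $C_\phi/(KN^d)$ per unit time. Since mass is conserved, $\cR[c^\phi]\le C_\phi$. Apply Lemma \ref{L:apriori}(iii) to the two families $\pm s^{-1/2}\mathbf 1_{[t,t+s]}c^\phi$. We obtain
\begin{equation}\label{E:time}
\E\big|\langle\rho^N(t+s)-\rho^N(t),\phi\rangle\big|\le C_\phi\sqrt s .
\end{equation}
By Lemma \ref{L:apriori}(i) and (ii), Lemma \ref{L:static} applies to the time averages $\bar f$. It shows that $\rho^N$ is close to $\varrho_r*\rho^N$ in $L^1(\Omega_T)$, in expectation, when $r$ is small and $N$ is large. By \eqref{E:time}, the latter function is in turn close to its mollification in time. These doubly mollified functions lie in a fixed compact set, so the laws are tight.

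Let $\rho$ be a limit in law. By Skorokhod's theorem we may assume that $\rho^N\to\rho$ almost surely in $L^1(\Omega_T)$ for all $T$. Lemma \ref{L:static} gives $\rho\in\cC$ a.e. Lemma \ref{L:apriori}(ii), applied to intervals with rational endpoints, gives $\E\operatorname{ess\,sup}_tS[\rho(t)]\le C_0$.

\step{Step 2: identification of the limit.} Let $\phi$ and $g$ be smooth and compactly supported in $\T^d\times[0,\infty)$, with values in $\R^n$ and $\R^{n\times d}$. For the bond from $x$ to $x+e_k/N$ take $c_{i,b}=c^\phi_{i,b}-g_{ik}(x)$. We use Dynkin's formula for the part with $\phi$ and summation by parts for the part with $g$. Since $\rho^N$ converges strongly, the integrals $\int\cA[c]\dt$ and $\int\cR[c]\dt$ converge, up to a martingale that vanishes in $L^2$, to
\begin{align*}
\ell(\phi,g)&=-\int_{\Omega_\infty}\Big(\rho\cdot\pa_t\phi+\sum_iz_i\dv g_i\Big)\dx\dt-\int_\Omega\rho^{in}\cdot\phi(0)\dx,\\
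q(\phi,g)&=\sum_i\int_{\Omega_\infty}z_ie^{\Phi_i}\big|e^{-\Phi_i}\na\phi_i-g_i\big|^2\dx\dt .
\end{align*}
Here $z$ and $\Phi$ are those of the limit $\rho$. Apart from the martingale, all terms are bounded by mass conservation. Lemma \ref{L:apriori}(iii) and monotone convergence over a countable dense family of pairs $(\phi,g)$ therefore show that $\Theta=\sup(\ell-q)$ satisfies $\E\Theta\le C_0$. By homogeneity, almost surely,
\begin{equation}\label{E:lq}
\ell(\phi,g)^2\le4\Theta\,q(\phi,g)\qquad\text{for all }\phi,g .
\end{equation}

First take $\phi=0$. By Riesz's theorem, $\na z_i=2y_ie^{\Phi_i/2}\zeta_i$, where $\|\zeta\|^2_{L^2(\Omega_\infty)}\le\Theta$ and $\zeta_i=0$ on $\{z_i=0\}$. Differentiating $\sqrt{z_i+\varepsilon}$ and letting $\varepsilon\to0$ gives $\na y_i=e^{\Phi_i/2}\zeta_i$. Since $\Phi$ is bounded, \eqref{E:zeta} follows from the chain rule.

Next fix $\phi$, and let $g_i\to e^{-\Phi_i}\na\phi_i$ boundedly and a.e., with supports in a fixed compact set. Then $q(\phi,g)\to0$, and \eqref{E:lq} yields
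\[
\ell(\phi,0)+2\sum_i\int_{\Omega_\infty}\sqrt{\rho_i}\,\zeta_i\cdot\na\phi_i\dx\dt=0 .
\]
After a change on a null set of times, $\rho$ is weakly continuous and satisfies \eqref{E:weak}. This proves (i), together with the bound
\begin{equation}\label{E:moment}
\E\Big(\|\zeta\|^2_{L^2(\Omega_\infty)}+\sup_tS[\rho(t)]\Big)\le2C_0 .
\end{equation}

\step{Step 3: removal of the saturation.} Part (i) applies to each $Q_R$. Since $Q_R\le Q$, the constant in \eqref{E:moment} does not depend on $R$. Fix $\Lambda>0$, and consider the Maxwell solutions for $Q_R$ with datum $\rho^{in}$ and
\[
\|\zeta\|^2_{L^2(\Omega_\infty)}+\sup_tS[\rho(t)]\le\Lambda .
\]
By Lemma \ref{L:stab}, for large $R$ they all lie at distance less than $\varepsilon$ from $\mathcal S$ in $L^1(\Omega_T)$. By \eqref{E:moment} and the portmanteau theorem, the upper limit over $N$ in (ii) is then at most $2C_0/\Lambda$. Letting $\Lambda\to\infty$ proves (ii). \qed

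\end{document}
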